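\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{|#1|_{S_\infty}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Nonlinear finite impulse response models:\\ Time-shifted covariates are as good as independent ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a nonlinear finite impulse response system observed along one trajectory. The input is white and uniform on a compact abelian group, for instance a sequence of random signs. For every family of $D$ monomials in the lagged inputs, of any degree and with any time lag, we prove that the sample covariance matrix is close to the identity after order $D\ln D$ observations. This is the bound for independent covariates, and it is optimal. Mixing arguments lose a factor equal to the time lag, and we show that this loss is real for general orthonormal features. We deduce a sharp oracle inequality for the least squares estimator of an arbitrary square integrable system, and an estimator of sparse systems whose sample size is linear in the sparsity. A comparison argument extends the results to Volterra models with general independent inputs.
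\end{abstract}

\section{Introduction}

A Finite Impulse Response (FIR) system with time lag $T\geq1$ computes its output from the last $T$ values of its input:
\begin{equation}\label{eq:model}
y_t=f(X_t)+\varepsilon_t,\qquad X_t=[x_t\;\;x_{t-1}\;\;\cdots\;\;x_{t-T+1}]^\top,\qquad t\in\llbracket1,N\rrbracket .
\end{equation}
The inputs $x_t$ are independent and observed, $\varepsilon_t$ is noise, $f$ is unknown, and $\llbracket a,b\rrbracket$ is the set of integers between $a$ and $b$. Djehiche, Mazhar and Rojas \cite{DMR} analyzed the least squares fit of a linear function to \eqref{eq:model}. They found that it behaves as if the covariates $X_t$ were independent, although consecutive covariates share all but one of their entries. We ask whether this remains true for nonlinear fits.

To fix ideas, let the inputs be random signs. Then every $f$ is a linear combination of the orthonormal monomials
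\[
\chi_\beta(t)=\prod_{k\in\beta}x_{t-k},\qquad \beta\subseteq\llbracket0,T-1\rrbracket .
\]
A model is a family $\cS$ of $D$ monomials. The linear model consists of the singletons, and the Volterra model of order $p$ consists of the sets with at most $p$ elements. A model has a design matrix $\Phi=(\chi_\beta(t))$, of size $N\times D$, and a sample covariance matrix $\hat\Sigma=\frac1N\Phi^*\Phi$. Least squares is reliable once $\hat\Sigma$ is close to its mean $I_D$. Our main result is that
\begin{equation}\label{eq:intro}
N\geq C\,\frac{D\ln(2D)}{\delta^2}\quad\Longrightarrow\quad \op{\hat\Sigma-I_D}\leq\delta\ \text{ with high probability},
\end{equation}
for \emph{every} family $\cS$ and with an absolute constant $C$. The time lag, the degrees of the monomials and the way they overlap play no role.

For independent covariates, \eqref{eq:intro} follows from the theorem of Rudelson \cite{Rud}, and it underlies the analysis of least squares by Cohen, Davenport and Leviatan \cite{CDL}. For time-shifted covariates it was known for the linear model, where $\Phi$ is a Toeplitz matrix. That case was treated in \cite{DMR} by the Fourier method of Meckes \cite{Mec} and extended to several inputs by Lee \cite{Lee}; see \cite{KMR} for sparse vectors and \cite{OK} for the regime where $N/T$ is bounded. For a general family, two standard arguments are available. Entrywise concentration requires $N$ of order $D^2\ln D$. Splitting the trajectory into independent subsamples, in the spirit of \cite{Yu}, requires order $TD\ln D$. Recent work on learning from dependent data \cite{ZT,ZTPM} removes the mixing time from the leading term of the risk, but keeps it as a factor in the required sample size. For Volterra models, Nowak and Van Veen \cite{NV} studied persistence of excitation. Kekatos and Giannakis \cite{KG} proved that a second order model with $s$ nonzero coefficients can be recovered from order $s^2\ln T$ observations, whereas their bound for independent covariates is linear in $s$.

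The proof of \eqref{eq:intro} treats all families at once. We write the error as a matrix martingale by attaching each term to the most recent input on which it depends. The quadratic variation of this martingale turns out to be a sum of sample covariance matrices of \emph{other} families of monomials, in which some monomials are repeated. A counting lemma controls the repetitions, and the resulting inequality for the worst family can be solved. Bounding a variance by the quantity under study is Rudelson's idea, and the counting lemma uses the heavy path decomposition of Sleator and Tarjan \cite{ST}.

Section 2 sets the notation. Section 3 states the statistical results, Theorems \ref{thm:oracle} and \ref{thm:sparse}, and derives them from two concentration inequalities, Theorems \ref{thm:spectrum} and \ref{thm:direction}. Theorem \ref{thm:general} covers general inputs. Section 4 discusses optimality. The proofs of Theorems \ref{thm:spectrum}--\ref{thm:general} are in the appendix.

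\section{Preliminaries and notation}

We write $|\cdot|_p$ for the $p$-norm of a vector, $\op{\cdot}$ for the operator norm of a matrix, and $|\cdot|_{L_p}$ and $|\cdot|_{\psi_2}$ for the $L_p$ and sub-Gaussian norms of a random variable. The Euclidean norm of the $s$ entries of $w$ of largest modulus is $|w|_{(s)}$. The letter $C$ denotes absolute constants that may change from line to line, and $A\lesssim B$ means $A\leq CB$.

Except in Theorem \ref{thm:general}, the inputs $(x_t)_{t\in\mathbb Z}$ are independent and uniform on a compact metrizable abelian group $\G$. The main examples are $\{-1,1\}$, cyclic groups, the circle and their products. They describe binary, multilevel, continuous and multichannel inputs. A real input with a known continuous distribution function becomes uniform on the circle after this function is applied to it.

We write the group of characters of $\G$ additively. A \emph{monomial} is a finitely supported sequence $\beta=(\beta_k)_{k\geq0}$ of characters. We identify it with the function
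\[
\chi_\beta(t)=\prod_{k\geq0}\beta_k(x_{t-k}).
\]
The monomials with $\beta_k=0$ for all $k\geq T$ are said to have lag at most $T$. They form an orthonormal basis of $L_2(\G^T)$. Let $z$ be the shift, $z\beta=(0,\beta_0,\beta_1,\dots)$. Then
\begin{equation}\label{eq:rules}
\overline{\chi_\alpha(t)}\,\chi_\beta(t)=\chi_{\beta-\alpha}(t),\qquad \chi_{z^k\beta}(t)=\chi_\beta(t-k).
\end{equation}

For a family $\cS$ of $D$ distinct monomials, let $\phi_t=(\chi_\beta(t))_{\beta\in\cS}$ be the row of features at time $t$. For an interval $I$ of integers, $\Phi_{I,\cS}$ is the matrix with rows $\phi_t$, $t\in I$. We put $\Phi=\Phi_{\llbracket1,N\rrbracket,\cS}$ and $\hat\Sigma=\frac1N\Phi^*\Phi$. For $a\in\mathbb C^{\cS}$, the function $f_a$ is defined by $f_a(X_t)=\phi_ta$. For a finitely supported weight $\theta\colon\mathbb Z\to[0,1]$, set
\[
H_\theta=\sum_t\theta(t)\,(\phi_t^*\phi_t-I_D).
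\]
The \emph{tent} with center $m\in\mathbb R$ and half-width $h\geq1$ is the weight $\theta(t)=(1-|t-m|/h)_+$. By Fej\'er's formula, there is a probability measure $\lambda$ on $\mathbb R$ such that
\begin{equation}\label{eq:fejer}
\theta(t)=\int e^{i\omega(t-m)}\lambda(d\omega).
\end{equation}
If $m$ and $h$ are integers, then $\sum_t\theta(t)=h$.

Finally, we recall the matrix Freedman inequality \cite[Theorem 1.2]{Tro}. Let $(\Delta_\tau)$ be a finite martingale difference sequence of Hermitian matrices of size at most $D$, with $\op{\Delta_\tau}\leq R$. Let $W=\sum_\tau\E_{\tau-1}\Delta_\tau^2$, where $\E_{\tau-1}$ is the expectation given the past. For all numbers $V,v>0$,
\begin{equation}\label{eq:freedman}
\Prob\Big(\Big|\sum_\tau\Delta_\tau\Big|_{S_\infty}>\sqrt{2Vv}+Rv\ \text{ and }\ \op{W}\leq V\Big)\leq2De^{-v}.
\end{equation}

\section{Results}

We observe \eqref{eq:model} and assume throughout that the noise is centered and independent of the input. The least squares estimator in the model $\cS$ is $\hat a=(\Phi^*\Phi)^\dagger\Phi^*y$. We measure its error by $|f_{\hat a}-f|_{L_2}^2$, where the norm is that of $L_2(\G^T)$. This is the excess prediction risk on a new trajectory. The first theorem does not assume that $f$ belongs to the model, or that it is bounded.

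\begin{theorem}\label{thm:oracle}
Let $f\in L_2(\G^T)$, and let $\cS$ be any family of $D$ monomials of lag at most $T$. Assume that the $\varepsilon_t$ are uncorrelated, with variances at most $\sigma_\varepsilon^2$. Let $\delta\in(0,1/2]$, $\eta\in(0,e^{-1}]$ and
\[
N\geq C\,\frac{D\ln(D/\eta)}{\delta^2}.
\]
Then there is an event $\cE$, which depends only on the input and has probability at least $1-\eta$, such that
\[
\E\big(|f_{\hat a}-f|_{L_2}^2\one_{\cE}\big)\leq\Big(1+C\,\frac{T+D\ln(N/\eta)}{N}\Big)\min_a|f_a-f|_{L_2}^2+\frac{\sigma_\varepsilon^2}{1-\delta}\,\frac DN .
\]
\end{theorem}

If $f$ belongs to the model, the time lag disappears from both the hypothesis and the conclusion. Otherwise it enters through $T+D\ln(N/\eta)$, and not through the product $TD$. For the Volterra model of fixed order $p$ with binary input, $D$ is of order $T^p$. The required sample size is then of order $T^p\ln T$, where subsampling gives $T^{p+1}\ln T$.

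The number of candidate monomials is often much larger than $N$. Suppose that $f=f_a$ for a family $\cS$ of $M\geq2$ monomials of lag at most $T$, and that $a$ has at most $s$ nonzero entries. We use iterative hard thresholding \cite{BD} with new data at each step, as in the golfing scheme of Gross \cite{Gro}. Fix an integer $J\geq1$, and put
\[
h_1=\dots=h_J=\lfloor N/(8J)\rfloor,\qquad h_{J+1}=\lfloor N/8\rfloor .
\]
Choose tents $\theta_1,\dots,\theta_{J+1}$ with these half-widths and integer centers, whose supports lie in $\llbracket1,N\rrbracket$ at mutual distances at least $T$. This is possible when $N\geq8JT$. Starting from $a^{(0)}=0$, let
\begin{equation}\label{eq:iht}
a^{(j)}=\mathrm{Th}_s\Big(a^{(j-1)}+\frac1{h_j}\sum_t\theta_j(t)\,\phi_t^*\big(y_t-\phi_ta^{(j-1)}\big)\Big),
\end{equation}
where $\mathrm{Th}_s$ keeps $s$ entries of largest modulus and sets the others to zero. Given the design matrix, this takes $O(NM)$ operations.

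\begin{theorem}\label{thm:sparse}
In this setting, assume that the $\varepsilon_t$ are independent with $|\varepsilon_t|_{\psi_2}\leq L_\varepsilon$. Let $\eta\in(0,e^{-1}]$ and $N\geq CJ\big(T+s\ln(MJ/\eta)\big)$. Then, with probability at least $1-\eta$,
\[
|a^{(J+1)}-a|_2^2\leq C\,\frac{s\ln(MJ/\eta)}{N}\,\big(L_\varepsilon^2+4^{-J}|a|_2^2\big).
\]
\end{theorem}

With $J$ logarithmic in the signal-to-noise ratio, we obtain the usual rate $L_\varepsilon^2s\ln M/N$ of sparse regression with independent covariates. The required sample size is linear in $s$, for monomials of any degree.

Both theorems rest on the following inequality, which is the main result of the article.

\begin{theorem}\label{thm:spectrum}
Let $\cS$ be any family of $D$ monomials. For all $N\geq1$ and $u\geq1$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:main}
\op{\hat\Sigma-I_D}\leq C\left(\sqrt{\frac{D(\ln D+u)}{N}}+\frac{D(\ln D+u)}{N}\right).
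\end{equation}
\end{theorem}

For the linear model with binary input, \eqref{eq:main} is the bound of \cite{DMR}. For $T=1$ it is the bound for independent samples of a system of characters. Theorem \ref{thm:sparse} needs a companion inequality, in which only the logarithm of the number of monomials appears.

\begin{theorem}\label{thm:direction}
Let $\cS$ be any family of $M\geq2$ monomials, and let $w\in\mathbb C^{\cS}$ be a fixed vector with at most $s$ nonzero entries. Let $\theta$ be a tent of half-width $h$, let $u\geq1$, and put $v=\ln M+u$. With probability at least $1-e^{-u}$,
\[
|H_\theta w|_{(s)}\leq C\sqrt{sv\,(h+sv)}\;|w|_2 .
\]
\end{theorem}

When the number of interacting lags is bounded, the group structure is not needed. Let the $x_t$ be independent, with arbitrary distributions. Let $\psi_0=1,\psi_1,\dots,\psi_q$ be real functions with $\E\,\psi_i(x_t)\psi_j(x_t)=\delta_{ij}$ for all $t$. Let $\cS\subseteq\llbracket0,q\rrbracket^T$ consist of $D$ multi-indices with at most $p$ nonzero entries each, where $p,q\geq1$. Replace the monomials by the features
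\begin{equation}\label{eq:product}
\Psi_\beta(t)=\prod_{k=0}^{T-1}\psi_{\beta_k}(x_{t-k}),\qquad\beta\in\cS .
\end{equation}
Orthonormal polynomials $\psi_j$ give the classical Volterra and Wiener models. At most $pDN$ inputs enter the design matrix. Let $\kappa\geq1$ be the maximum of $|\psi_j(x_\tau)|$ over these inputs and over $j\in\llbracket0,q\rrbracket$.

\begin{theorem}\label{thm:general}
Consider the features \eqref{eq:product}.
\begin{itemize}
\item[(i)] Let $u\geq1$ and $v=\ln D+u$. With probability at least $1-e^{-u}$,
\[
\op{\hat\Sigma-I_D}\leq\big|(Cq\kappa)^{4p}\big|_{L_v}\left(\sqrt{\frac{Dv}{N}}+\frac{Dv}{N}\right).
\]
\item[(ii)] Suppose that the inputs are identically distributed and that all $|\psi_j|$ are bounded by a constant $\kappa_0$. Then Theorems \ref{thm:oracle}--\ref{thm:direction} hold with $C$ replaced by $(Cq\kappa_0)^{Cp}$.
\end{itemize}
\end{theorem}

For Gaussian or sub-Gaussian inputs and polynomials of degree at most $q$, the factor in (i) is at most a constant times $(\ln(DN)+u)^{2pq}$. The constant depends only on $p$, $q$, the polynomials and the sub-Gaussian norm. Thus every such model of fixed order is well conditioned after $D$ observations, up to logarithmic factors that do not involve $T$.

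\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Let $f_a$ be the orthogonal projection of $f$ on the model. Put $r=f-f_a$, and let $\mathbf r$ be the vector $(r(X_t))_{t=1}^N$. Then
\[
|f_{\hat a}-f|_{L_2}^2=|r|_{L_2}^2+|\hat a-a|_2^2 .
\]
By Theorem \ref{thm:spectrum}, the event $\cE_0=\{\op{\hat\Sigma-I_D}\leq\delta\}$ has probability at least $1-\eta/2$. On this event $\hat a-a=(\Phi^*\Phi)^{-1}\Phi^*(\mathbf r+\varepsilon)$. Averaging over the noise gives
\begin{equation}\label{eq:split}
\E\big(|\hat a-a|_2^2\,\big|\,x\big)\leq\frac4{N^2}|\Phi^*\mathbf r|_2^2+\frac{\sigma_\varepsilon^2}{1-\delta}\,\frac DN .
\end{equation}

Cut $\llbracket1,N\rrbracket$ into consecutive intervals $I_1,I_2,\dots$ of length $T$, the last one possibly shorter. Put $Z_i=\sum_{t\in I_i}\phi_t^*\,r(X_t)$, so that $\Phi^*\mathbf r=\sum_iZ_i$. Since $r$ is orthogonal to the model, $\E Z_i=0$. Let $u=\ln(4DN/\eta)$. By Theorem \ref{thm:spectrum} applied to $I_i$, the event
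\[
\cE_i=\{\op{\Phi_{I_i,\cS}}^2\leq L\},\qquad L=C(T+Du),
\]
has probability at least $1-e^{-u}$. Hence $\cE=\bigcap_{i\geq0}\cE_i$ has probability at least $1-\eta$.

The truncated vectors $Z_i'=Z_i\one_{\cE_i}$ satisfy
\[
\E|Z_i'|_2^2\leq L\,|I_i|\,|r|_{L_2}^2,\qquad |\E Z_i'|_2=|\E Z_i\one_{\cE_i^c}|_2\leq|I_i|\sqrt D\,|r|_{L_2}\,e^{-u/2},
\]
where the last bound uses $|\phi_t|_2=\sqrt D$ and the Cauchy--Schwarz inequality. Moreover, $Z_i'$ and $Z_j'$ are independent when $|i-j|\geq2$. Therefore
\[
\E\big(|\Phi^*\mathbf r|_2^2\one_{\cE}\big)\leq\E\Big|\sum_iZ_i'\Big|_2^2\leq\big(3LN+N^2De^{-u}\big)|r|_{L_2}^2\leq(3L+1)N|r|_{L_2}^2 .
\]
Since $D\leq N$, we have $u\lesssim\ln(N/\eta)$, and the claim follows from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $\ell=\ln(MJ/\eta)$ and $w=a-a^{(j-1)}$. The argument of $\mathrm{Th}_s$ in \eqref{eq:iht} equals
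\[
b=a+\frac1{h_j}H_{\theta_j}w+\zeta,\qquad\zeta=\frac1{h_j}\sum_t\theta_j(t)\,\phi_t^*\varepsilon_t .
\]
Let $B$ be the union of the supports of $a$ and $a^{(j)}$. Then $a^{(j)}$ is a best $s$-sparse approximation of the restriction $b_B$, so that
\[
|a^{(j)}-a|_2\leq2|b_B-a|_2\leq2|b-a|_{(2s)} .
\]
The vector $w$ has at most $2s$ nonzero entries. It is independent of the data used at step $j$, because the supports of the tents are at distance at least $T$. We may thus apply Theorem \ref{thm:direction} conditionally on $w$. Also, given the input, each entry of $\zeta$ has $\psi_2$-norm at most $CL_\varepsilon/\sqrt{h_j}$. Since $h_j\geq s\ell$, a union bound shows that, with probability at least $1-\eta/(J+1)$,
\[
|a^{(j)}-a|_2\leq C_1\sqrt{s\ell/h_j}\,\big(|a^{(j-1)}-a|_2+L_\varepsilon\big),
\]
where $C_1$ is absolute. Suppose that this holds at all $J+1$ steps. The condition on $N$ makes the factor $C_1\sqrt{s\ell/h_j}$ at most $1/2$, so $|a^{(J)}-a|_2\leq2^{-J}|a|_2+L_\varepsilon$. The last step, for which $h_{J+1}\geq N/16$, gives the claim.
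\end{proof}

\section{Optimality of the bounds and the role of the product structure}

We first check that the noise term, the sample size and the term $T/N$ in Theorem \ref{thm:oracle} cannot be improved.

\begin{proposition}\label{prop:lower}
Let the inputs be random signs.
\begin{itemize}
\item[(i)] Let $f=f_a$ with $a\in\mathbb R^D$, and let the noise entries be independent $\mathcal N(0,\sigma_\varepsilon^2)$. For every family $\cS$, every estimator $\tilde a$ and every event $\cE$ that depends only on the input,
\[
\sup_a\E\big(|\tilde a-a|_2^2\one_{\cE}\big)\geq\Prob(\cE)\,\sigma_\varepsilon^2D/N .
\]
\item[(ii)] Fix $c<1$. For $D=2^d$ and $N\leq cD\ln D$, there is a family of $D$ monomials for which $\hat\Sigma$ is singular with probability tending to one as $d\to\infty$.
\item[(iii)] Let $\cS$ consist of the constant monomial, let $f(X_t)=T^{-1/2}\sum_{k<T}x_{t-k}$ and $\varepsilon=0$, and let $N\geq2T$. For every event $\cE$ of probability at least $11/12$,
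\[
\E\big((|f_{\hat a}-f|_{L_2}^2-\min_a|f_a-f|_{L_2}^2)\one_{\cE}\big)\geq\frac{T}{4N}\,\min_a|f_a-f|_{L_2}^2 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Give $a$ the prior $\mathcal N(0,\gamma I_D)$. Given the input, the Bayes risk is $\tr(N\hat\Sigma/\sigma_\varepsilon^2+I_D/\gamma)^{-1}$. Since $\tr\hat\Sigma=D$, Jensen's inequality bounds it below by $D/(N/\sigma_\varepsilon^2+1/\gamma)$. Now let $\gamma\to\infty$.

(ii) Take all subsets of $\{0,N,\dots,(d-1)N\}$. The rows of $\Phi$ are then independent and uniform among the $D$ rows of a Hadamard matrix. The matrix $\hat\Sigma$ is invertible only if every row is drawn, which is the coupon collector's problem.

(iii) The minimum equals $1$, and the excess over it is $\hat a^2$, where $\hat a$ is the sample mean of the outputs. This mean is a linear combination of the inputs, and $N-T+1$ of its coefficients equal $\sqrt T/N$. Thus $\E\hat a^2\geq T/(2N)$. Since $\E\hat a^4\leq3(\E\hat a^2)^2$, the complement of $\cE$ carries at most half of $\E\hat a^2$.
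\end{proof}

One might hope that Theorem \ref{thm:spectrum} holds for every bounded orthonormal system, as it does for independent covariates. It does not: without the product structure, the factor $T$ lost by subsampling is necessary. The example uses the fact, familiar from document fingerprinting \cite{SWA}, that the maximum of a sliding window rarely changes.

\begin{proposition}\label{prop:counter}
Let the inputs be uniform on $[0,1)$, and let $D\geq4$. There are $D$ orthonormal functions of $X_t$, each of modulus one, whose sample covariance matrix is singular with probability at least $1/2$ whenever $N\leq TD/8$.
\end{proposition}

\begin{proof}
The variable $U_t=(\max_{0\leq k<T}x_{t-k})^T$ is uniform on $[0,1)$. Take the functions $e^{2\pi ijU_t}$, $j\in\llbracket1,D\rrbracket$. We have $U_{t+1}\neq U_t$ only if the largest of $x_{t-T+1},\dots,x_{t+1}$ is the first or the last, which has probability $2/(T+1)$. The expected number of distinct rows of the design matrix is therefore at most $1+2N/(T+1)\leq D/2$. Markov's inequality gives the claim.
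\end{proof}

Two questions remain open. Theorem \ref{thm:direction} concerns a fixed sparse vector, and we do not prove a restricted isometry property, which would be uniform over such vectors and would avoid the term $JT$ in Theorem \ref{thm:sparse}. We also do not know the best dependence on $p$, $q$ and $\kappa$ in Theorem \ref{thm:general}.

\section{Appendix}

For distinct monomials $\alpha$ and $\beta$, define the first lag at which they differ, and their reduced difference, by
\[
k(\alpha,\beta)=\min\{k:\alpha_k\neq\beta_k\},\qquad \beta-\alpha=z^{k(\alpha,\beta)}\nu(\alpha,\beta).
\]
The entry of $\nu(\alpha,\beta)$ at lag zero is a nontrivial character. Given a tent $\theta$, set $\Delta_\tau(\alpha,\alpha)=0$ and
\begin{equation}\label{eq:delta}
\Delta_\tau(\alpha,\beta)=\theta\big(\tau+k(\alpha,\beta)\big)\,\chi_{\nu(\alpha,\beta)}(\tau),\qquad\alpha\neq\beta .
\end{equation}
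By \eqref{eq:rules}, these matrices are Hermitian and $H_\theta=\sum_\tau\Delta_\tau$, with finitely many nonzero terms. The matrix $\Delta_\tau$ depends on the inputs up to time $\tau$, and its mean over $x_\tau$ is zero. Thus $(\Delta_\tau)$ is a martingale difference sequence. Its entries have modulus at most one, so $\op{\Delta_\tau}\leq|\cS|$.

Several monomials $\beta$ may have the same reduced difference from $\alpha$. We measure these repetitions by
\[
Q_\alpha(w)=\sum_\nu\Big(\sum_{\beta\neq\alpha:\ \nu(\alpha,\beta)=\nu}|w_\beta|\Big)^2,\qquad w\in\mathbb C^{\cS}.
\]
A single $Q_\alpha(w)$ can be of order $|\cS|\,|w|_2^2$. This happens when $\alpha=0$ and the other monomials are shifts of each other. The next lemma shows that the sum over all $\alpha$ is of no larger order.

\begin{lemma}\label{lem:count}
For every family $\cS$ of $D$ monomials and every $w\in\mathbb C^{\cS}$,
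\[
\sum_{\alpha\in\cS}Q_\alpha(w)\leq70\,D\,|w|_2^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $D$. The case $D=1$ is trivial, so let $D\geq2$. Construct $\mu\in\cS$ one lag at a time: $\mu_k$ is a most frequent value of $\beta_k$ among the $\beta\in\cS$ that agree with $\mu$ at all lags smaller than $k$. Put $d(\beta)=k(\beta,\mu)$ for $\beta\neq\mu$, and $d(\mu)=\infty$.

Partition $\cS$ into classes. The monomial $\mu$ is alone in its class. Two other monomials are in the same class if they have the same value of $d$ and the same entry at that lag. By the choice of $\mu$, the class of $\beta\neq\mu$ is no larger than the set of monomials that agree with $\mu$ up to and including lag $d(\beta)$. These two sets are disjoint, so every class has at most $D/2$ elements. If $\alpha$ and $\beta$ are in different classes, then
\[
k(\alpha,\beta)=\min\{d(\alpha),d(\beta)\}.
\]

For each pair $(\alpha,\nu)$, split the inner sum in $Q_\alpha(w)$ into three parts:
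\begin{enumerate}
\item $\beta$ is in the class of $\alpha$;
\item $\beta$ is in another class, and $d(\alpha)\leq d(\beta)$;
\item $d(\beta)<d(\alpha)$.
\end{enumerate}
Let $E_i$ be the sum over $(\alpha,\nu)$ of the square of part $i$.

The induction hypothesis, applied in each class, gives $E_1\leq35D|w|_2^2$. In the second part, $\beta=\alpha+z^{d(\alpha)}\nu$ is determined by $(\alpha,\nu)$. This part has at most one term, so $E_2\leq D|w|_2^2$.

In $E_3$, expand the square. The diagonal terms contribute at most $D|w|_2^2$. An off-diagonal term $|w_\beta||w_{\beta'}|$ comes from a pair $(\alpha,\nu)$ with
\[
\beta=\alpha+z^{d(\beta)}\nu,\qquad\beta'=\alpha+z^{d(\beta')}\nu .
\]
Since $\beta\neq\beta'$, we have $d(\beta)\neq d(\beta')$, and $\beta-\beta'=(z^{d(\beta)}-z^{d(\beta')})\nu$. For $k\neq k'$, the homomorphism $z^k-z^{k'}$ is injective, as one sees from the first nonzero entry of its argument. Hence $(\beta,\beta')$ determines $\nu$, and then $\alpha$. The off-diagonal terms therefore contribute at most $|w|_1^2\leq D|w|_2^2$, and $E_3\leq2D|w|_2^2$.

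By Minkowski's inequality, $\sum_\alpha Q_\alpha(w)\leq(\sqrt{35}+1+\sqrt2)^2D|w|_2^2\leq70D|w|_2^2$.
\end{proof}

We next bound the quadratic variation of the martingale by the norms of other design matrices.

\begin{lemma}\label{lem:variation}
Fix a monomial $\alpha$, a family $\cS$ of $D$ monomials, and a tent $\theta$ of half-width $h$. There are at most $D$ deterministic pairs $(I_j,\cP_j)$, where $I_j$ is an interval of at most $4h$ integers and $\cP_j$ is a family of at most $D$ monomials, such that for all $w\in\mathbb C^{\cS}$,
\[
\sum_\tau\E_{\tau-1}\Big|\sum_{\beta\in\cS}\Delta_\tau(\alpha,\beta)w_\beta\Big|^2\leq3\,Q_\alpha(w)\,\max_j\op{\Phi_{I_j,\cP_j}}^2 .
\]
\end{lemma}

\begin{proof}
Write $k_\beta=k(\alpha,\beta)$ and $\nu^\beta=\nu(\alpha,\beta)$, and let $m$ be the center of the tent. Define
\[
\cS_j=\{\beta\in\cS\setminus\{\alpha\}:jh\leq k_\beta<(j+1)h\},\qquad\cP_j=\{\nu^\beta:\beta\in\cS_j\},
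\]
and keep only the indices $j$ for which $\cS_j$ is nonempty. Let $I_j$ be the set of integers in the open interval $(m-(j+2)h,\,m-(j-1)h)$. The sum
\[
Y_j(\tau)=\sum_{\beta\in\cS_j}w_\beta\,\theta(\tau+k_\beta)\,\chi_{\nu^\beta}(\tau)
\]
vanishes for $\tau\notin I_j$, and each $\tau$ lies in at most three of the $I_j$. So the left side of the lemma is at most $3\sum_j\sum_{\tau\in I_j}\E_{\tau-1}|Y_j(\tau)|^2$.

By invariance of the uniform measure, $\E_{\tau-1}$ can be computed by replacing $x_\tau$ with $gx_\tau$ and averaging over $g\in\G$. This replacement multiplies $\chi_\nu(\tau)$ by $\nu_0(g)$, which does not depend on $\tau$. Using also \eqref{eq:fejer} and Jensen's inequality, we get
\[
\sum_{\tau\in I_j}\E_{\tau-1}|Y_j(\tau)|^2\leq\iint\big|\Phi_{I_j,\cP_j}\,b^{\,j,g,\omega}\big|_2^2\;dg\,\lambda(d\omega),
\]
where
\[
b^{\,j,g,\omega}_\nu=\nu_0(g)\sum_{\beta\in\cS_j:\ \nu^\beta=\nu}e^{i\omega k_\beta}w_\beta,\qquad\nu\in\cP_j .
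\]
Since the sets $\cS_j$ are disjoint,
\[
\sum_j\sup_{g,\omega}|b^{\,j,g,\omega}|_2^2\leq\sum_\nu\sum_j\Big(\sum_{\beta\in\cS_j:\ \nu^\beta=\nu}|w_\beta|\Big)^2\leq Q_\alpha(w).\qedhere
\]
\end{proof}

The families $\cP_j$ may have higher degree than $\cS$. This causes no difficulty, because we now take a supremum over all families. For $n\geq1$, let
\[
\mathsf p_D(n,L)=\sup_{I,\cP}\ \Prob\big(\op{\Phi_{I,\cP}}^2>L\big),
\]
where $I$ ranges over intervals of at most $n$ integers and $\cP$ over families of at most $D$ monomials.

Let $|\cS|\leq D$ and $W=\sum_\tau\E_{\tau-1}\Delta_\tau^2$. The quantity $w^*Ww$ is the sum over $\alpha\in\cS$ of the left sides in Lemma \ref{lem:variation}. At most $D^2$ matrices $\Phi_{I_j,\cP_j}$ are involved. If all of them have squared norm at most $L$, then Lemmas \ref{lem:count} and \ref{lem:variation} give $\op W\leq210DL$. So \eqref{eq:freedman}, with $R=D$ and $v=2u$, yields
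\begin{equation}\label{eq:step}
\Prob\Big(\op{H_\theta}>2\sqrt{210DLu}+2Du\Big)\leq2De^{-2u}+D^2\,\mathsf p_D(4h,L)
\end{equation}
for every tent $\theta$ of half-width $h$ and all $L,u>0$.

\begin{lemma}\label{lem:upper}
Let $C_0=10^5$. For all $n\geq1$ and $u\geq\ln(4D)$,
\[
\mathsf p_D\big(n,C_0(n+Du)\big)\leq e^{-u}.
\]
\end{lemma}

\begin{proof}
We use induction on the least integer $j\geq0$ such that $2^ju\geq n$. If $j=0$, then $\op{\Phi_{I,\cP}}^2\leq nD\leq Du$, and there is nothing to prove.

Let $j\geq1$. The induction hypothesis applies to the pair $(4n,8u)$. Hence $\mathsf p_D(4n,L)\leq e^{-8u}$ for $L=8C_0(n+Du)$. Given $I$ and $\cP$, let $\theta$ be the tent of half-width $n$ centered at the midpoint of $I$. Then $\one_I\leq2\theta$ and $\sum_t\theta(t)\leq3n$, so that
\[
\op{\Phi_{I,\cP}}^2\leq6n+2\op{H_\theta},
\]
where $H_\theta$ is formed from the family $\cP$. By \eqref{eq:step}, outside an event of probability at most $2De^{-2u}+D^2e^{-8u}\leq e^{-u}$,
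\[
\op{H_\theta}\leq2\sqrt{1680\,C_0\,Du\,(n+Du)}+2Du\leq\big(82\sqrt{C_0}+2\big)(n+Du).
\]
It remains to note that $10+164\sqrt{C_0}\leq C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Let $u\geq\ln(4D)$. We show that, with probability at least $1-4e^{-u}$,
\begin{equation}\label{eq:goal}
N\op{\hat\Sigma-I_D}\lesssim\sqrt{DuN}+Du .
\end{equation}
The theorem follows on replacing $u$ by $u+\ln(4D)$. If $N<4Du$, then \eqref{eq:goal} is immediate from Lemma \ref{lem:upper}. So assume that $N\geq4Du$.

Insert Lemma \ref{lem:upper} into \eqref{eq:step}, with $L=C_0(4h+8Du)$. For every tent $\theta$ of half-width $h$, we obtain
\begin{equation}\label{eq:tent}
\Prob\Big(\op{H_\theta}>C\sqrt{Du\,(h+Du)}\Big)\leq e^{-u}.
\end{equation}

We now expand the indicator of $\llbracket1,N\rrbracket$ in tents. Put $n=N+1$ and $h_j=2^{-j}n$. Let $J$ be the least integer with $h_J\leq2Du$. Then $J\geq2$, and $h_j>Du>1$ for $j\leq J$. Let $\theta_1$ be the tent with center $n/2$ and half-width $h_1$. For $j\geq2$, let $\theta_j^-$ and $\theta_j^+$ be the tents of half-width $h_j$ with centers $h_j$ and $n-h_j$. Adding one level at a time, one checks that
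\[
\theta_1(t)+\frac12\sum_{j=2}^J\big(\theta_j^-(t)+\theta_j^+(t)\big)=\Big(\min\Big\{1,\frac t{h_J},\frac{n-t}{h_J}\Big\}\Big)_+ .
\]
Apply \eqref{eq:tent} to the tents of level $j$, with $u+j\leq(1+j)u$ in place of $u$. Outside an event of probability at most $2e^{-u}$, the norms of the corresponding matrices $H_\theta$ add up to at most
\[
C\sum_{j=1}^J(1+j)\sqrt{Du\,h_j}\lesssim\sqrt{DuN}.
\]

The remaining weight takes values in $[0,1]$. It is supported on two intervals $I^-$ and $I^+$, each of at most $2Du$ integers. Its contribution to $N(\hat\Sigma-I_D)$ has norm at most $\op{\Phi_{I^-,\cS}}^2+\op{\Phi_{I^+,\cS}}^2+4Du$. By Lemma \ref{lem:upper}, this is at most $CDu$ with probability at least $1-2e^{-u}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direction}]
We may assume that $s\leq M$. Let $\ell=u+\ln(5M^2)\lesssim v$, and let $\cS_0$ be the support of $w$. For each $\alpha\in\cS$, apply Lemma \ref{lem:variation} with the family $\cS_0$. This produces at most $Ms$ matrices, each with at most $s$ columns. By Lemma \ref{lem:upper}, all of them have squared norm at most $C_0(4h+s\ell)$, except with probability $Mse^{-\ell}$.

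The entry $(H_\theta w)_\alpha=\sum_\tau(\Delta_\tau w)_\alpha$ is a scalar martingale with increments bounded by $|w|_1$. Apply \eqref{eq:freedman} to its real and imaginary parts. Outside an event of total probability at most $(Ms+4M)e^{-\ell}\leq e^{-u}$,
\[
|(H_\theta w)_\alpha|\lesssim\sqrt{\ell\,(h+s\ell)\,Q_\alpha(w)}+\ell\,|w|_1\qquad\text{for all }\alpha\in\cS .
\]
Let $B\subseteq\cS$ have at most $s$ elements. Lemma \ref{lem:count}, applied to $\cS_0\cup B$, gives $\sum_{\alpha\in B}Q_\alpha(w)\leq140s|w|_2^2$. Summing the squares over $B$ and using $|w|_1\leq\sqrt s\,|w|_2$ completes the proof.
\end{proof}

For Theorem \ref{thm:general} we compare the features \eqref{eq:product} with a binary model. The argument combines a Riesz product with polynomial extrapolation, a device used for polynomial chaos by Kwapie\'n \cite{Kwa}.

Let $\omega_\tau$ be independent and uniform on $\G=\{-1,1\}^{2q}$. Put $\tilde\psi_0=1$ and $\tilde\psi_j(\omega)=(\omega^{(j)}+\omega^{(q+j)})/\sqrt2$ for $j\in\llbracket1,q\rrbracket$. The features \eqref{eq:product} built from the $\tilde\psi_j$ are orthonormal, and each is a combination of at most $2^p$ monomials on $\G$. Their row of features is therefore $\tilde\phi_tU$. Here $\tilde\phi_t$ is the row of a family of at most $2^pD$ monomials, $U^\top U=I_D$, and each column of $U$ has at most $2^p$ nonzero entries. Let $\tilde H_\theta$ be formed from $\tilde\phi_t$, and let $H_\theta$ be formed from the original features \eqref{eq:product}.

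\begin{lemma}\label{lem:compare}
For every weight $\theta$ supported in $\llbracket1,N\rrbracket$, every seminorm $\|\cdot\|$ on $D\times D$ matrices and every $v\geq1$,
\[
\big|\,\|H_\theta\|\,\big|_{L_v}\leq2\,\big|(4q\kappa)^{4p}\big|_{L_v}\;\big|\,\|U^\top\tilde H_\theta U\|\,\big|_{L_v}.
\]
\end{lemma}

\begin{proof}
Consider the independent centered symmetric arrays $\xi_{ij}(\tau)=\psi_i(x_\tau)\psi_j(x_\tau)-\delta_{ij}$, for which $\xi_{00}=0$. We have
\[
(H_\theta)_{\alpha\beta}=\sum_t\theta(t)\Big(\prod_k\big(\delta_{\alpha_k\beta_k}+\xi_{\alpha_k\beta_k}(t-k)\big)-\delta_{\alpha\beta}\Big).
\]
Thus $H_\theta=F(\xi)$, where $F$ is a matrix polynomial of degree at most $2p$ that is affine in each array $\xi(\tau)$. In the same way $U^\top\tilde H_\theta U=F(\tilde\xi)$, where $\tilde\xi_{ij}(\tau)=\tilde\xi_{ij}(\omega_\tau)$ and $\tilde\xi_{ij}=\tilde\psi_i\tilde\psi_j-\delta_{ij}$.

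Let $(\xi',\kappa')$ be an independent copy of $(\xi,\kappa)$, and put $e=\xi-\xi'$. Since $F(\xi)=\E(F(e)\,|\,\xi)$, it suffices to bound $F(e)$. By symmetry, we may replace $e(\tau)$ by $\sigma_\tau e(\tau)$, with independent random signs $\sigma_\tau$. Condition on the inputs and their copies. The entries of $e$ that occur in $F$ are bounded by $R=2\max\{\kappa,\kappa'\}^2$.

There are at most $2q^2$ functions $\tilde\xi_{ij}$ with $i\leq j$ and $j\geq1$. They are centered and bounded by $2$. They are also orthonormal, because they have unit norm and involve disjoint sets of characters of $\G$. Let $\rho_0=1/(4q^2R)$ and $|\rho|\leq\rho_0$. Given the signs $\sigma$, draw the $\omega_\tau$ independently, with densities
\[
1+\rho\,\sigma_\tau\sum_{i\leq j}e_{ij}(\tau)\,\tilde\xi_{ij}(\omega)\ \geq\ 0
\]
with respect to the uniform measure. After averaging over $\sigma$, the $\omega_\tau$ are independent and uniform. Moreover, $\E(\tilde\xi(\tau)\,|\,\sigma)=\rho\,\sigma_\tau e(\tau)$, and hence $\E(F(\tilde\xi)\,|\,\sigma)=F(\rho\sigma e)$. Jensen's inequality gives
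\[
\big(\E_\sigma\|F(\rho\sigma e)\|^v\big)^{1/v}\leq\big|\,\|F(\tilde\xi)\|\,\big|_{L_v},\qquad|\rho|\leq\rho_0 .
\]

By Chebyshev's inequality for polynomials, a real polynomial of degree at most $2p$ that is bounded by $1$ on $[-\rho_0,\rho_0]$ is bounded by $(2/\rho_0)^{2p}$ at $\rho=1$. By the Hahn--Banach theorem, the same holds for polynomials with values in a seminormed space. Therefore
\[
\big(\E_\sigma\|F(\sigma e)\|^v\big)^{1/v}\leq\big(4q\max\{\kappa,\kappa'\}\big)^{4p}\,\big|\,\|F(\tilde\xi)\|\,\big|_{L_v}.
\]
Taking the $L_v$-norm over the inputs and their copies proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Take $\theta=\one_{\llbracket1,N\rrbracket}$ and the operator norm in Lemma \ref{lem:compare}. Integrating the tail bound of Theorem \ref{thm:spectrum} for at most $2^pD$ monomials gives
\[
\big|\,\op{U^\top\tilde H_\theta U}\,\big|_{L_v}\leq C^p\big(\sqrt{DvN}+Dv\big).
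\]
Markov's inequality for the $v$-th moment finishes the proof.

(ii) The analogue of Theorem \ref{thm:spectrum} is (i). For Theorem \ref{thm:direction}, use the seminorm $\|A\|=|Aw|_{(s)}$, after translating the tent and choosing $N$ so that $\llbracket1,N\rrbracket$ contains its support. The matrix $U$ maps $s$-sparse vectors isometrically to $2^ps$-sparse vectors, so
\[
|U^\top\tilde H_\theta Uw|_{(s)}\leq|\tilde H_\theta Uw|_{(2^ps)} .
\]
Theorem \ref{thm:direction}, applied to at most $2^pM$ monomials and integrated, bounds the $L_v$-norm of the right side by $C^p\sqrt{sv(h+sv)}\,|w|_2$. We conclude by Lemma \ref{lem:compare} and Markov's inequality.

Finally, the proofs of Theorems \ref{thm:oracle} and \ref{thm:sparse} use only these two inequalities, the orthonormality of the features, the independence of disjoint windows, and a uniform bound on the features. That bound is now $\kappa_0^p$ instead of $1$, which changes only the constants.
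\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} T. Blumensath and M. E. Davies. Iterative hard thresholding for compressed sensing. \emph{Appl. Comput. Harmon. Anal.} 27 (2009).
\bibitem{CDL} A. Cohen, M. A. Davenport and D. Leviatan. On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13 (2013).
\bibitem{DMR} B. Djehiche, O. Mazhar and C. R. Rojas. Finite impulse response models: A non-asymptotic analysis of the least squares estimator. \emph{Bernoulli} 27 (2021). arXiv:1911.12794.
\bibitem{Gro} D. Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem{KG} V. Kekatos and G. B. Giannakis. Sparse Volterra and polynomial regression models: recoverability and estimation. \emph{IEEE Trans. Signal Process.} 59 (2011).
\bibitem{KMR} F. Krahmer, S. Mendelson and H. Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.} 67 (2014).
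\bibitem{Kwa} S. Kwapie\'n. Decoupling inequalities for polynomial chaos. \emph{Ann. Probab.} 15 (1987).
\bibitem{Lee} H. Lee. Improved rates for prediction and identification of partially observed linear dynamical systems. arXiv:2011.10006.
\bibitem{Mec} M. Meckes. On the spectral norm of a random Toeplitz matrix. \emph{Electron. Commun. Probab.} 12 (2007).
\bibitem{NV} R. D. Nowak and B. D. Van Veen. Random and pseudorandom inputs for Volterra filter identification. \emph{IEEE Trans. Signal Process.} 42 (1994).
\bibitem{OK} A. Onatski and V. Kargin. The smallest singular value of large random rectangular Toeplitz and circulant matrices. arXiv:2412.17091.
\bibitem{Rud} M. Rudelson. Random vectors in the isotropic position. \emph{J. Funct. Anal.} 164 (1999).
\bibitem{SWA} S. Schleimer, D. S. Wilkerson and A. Aiken. Winnowing: local algorithms for document fingerprinting. \emph{Proc. ACM SIGMOD} (2003).
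\bibitem{ST} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26 (1983).
\bibitem{Tro} J. A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16 (2011).
\bibitem{Yu} B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22 (1994).
\bibitem{ZT} I. Ziemann and S. Tu. Learning with little mixing. \emph{Advances in Neural Information Processing Systems} (2022).
\bibitem{ZTPM} I. Ziemann, S. Tu, G. J. Pappas and N. Matni. Sharp rates in dependent learning theory: avoiding sample size deflation for the square loss. \emph{International Conference on Machine Learning} (2024).
\end{thebibliography}

\end{document}
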